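\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\qcoh}{qcoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\k}{\mathsf k}
\newcommand{\TT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\Modd}{\mathrm{Mod{-}}}

\begin{document}

\title[Thick subcategories on curves: a direct proof]{A direct proof that thick subcategories on curves are quiver-like}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
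By a theorem of Elagin and Lunts, proper finitely generated thick subcategories in the derived category of a smooth projective curve are described by nilpotent representations of finite quivers. We give a short proof in which the equivalence is defined by one explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\k$ and a smooth connected projective curve $C$ over it. Elagin and Lunts \cite[Theorem 4.4]{EL} showed that any finitely generated thick subcategory $\TT\subset D^b(\coh C)$ other than $0$ and $D^b(\coh C)$ is \emph{quiver-like}. This means that for some finite quiver $Q$ one has a triangulated equivalence
$$\Phi\colon D^b_0(Q)\stackrel{\sim}{\to}\TT,$$
whose source consists of the bounded complexes of representations of $Q$ with finite dimensional nilpotent cohomology. We give an elementary proof of this result (Theorem \ref{main}).

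The proof consists in writing $\Phi$ down. The vertices of $Q$ are the simple objects $E_i$ of the abelian category $\TT\cap\coh C$. Each of them has an injective resolution $d_i\colon I_i^0\to I_i^1$. The arrows $a\colon i\to j$ are maps $\phi_a\colon I_i^0\to I_j^1$ representing a basis of $\Ext^1(E_i,E_j)$. A representation $M=(M_i,M_a)$ is sent to
\begin{equation}\label{formula}
\Phi(M)=\Bigl[\ \bigoplus_i M_i\otimes I_i^0
\xrightarrow{\ \sum_i 1\otimes d_i\,+\,\sum_a M_a\otimes\phi_a\ }
\bigoplus_i M_i\otimes I_i^1\ \Bigr].
\end{equation}
Since there are only two terms, this is a complex for every $M$. To see that $\Phi$ is an equivalence it is enough to evaluate it on representations of dimension one and two.

Let us compare this with the earlier proofs, each of which passes through a general structure theorem. In \cite{EL} both categories are identified with perfect derived categories of dg algebras, and both dg algebras are shown to be formal. Elagin \cite{El} simplified and generalized that argument by using minimal $A_\infty$-models of algebraic triangulated categories. A third route, outlined in the introduction of \cite{El}, combines Gabriel's description of length categories by pseudocompact algebras, Chin's theorem on hereditary coalgebras, and a realization theorem for hereditary hearts. Formula \eqref{formula} replaces all of these. We use no enhancements, formality, Morita theory or idempotent completeness, only the textbook facts recalled in Section \ref{sec reminder}.

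Several ingredients are borrowed. Perturbing a differential by maps of degree one is the idea behind twisted complexes \cite{BK} and the functors of Koszul duality. The closest construction that we know is due to Toda \cite[Theorem 6.8]{To}. On a smooth complex projective variety he relates nilpotent representations of an $\Ext$-quiver with relations to iterated extensions of sheaves, by means of $A_\infty$-structures and noncommutative deformations. The resolutions and the representatives $\phi_a$ in \eqref{formula} are the data used to prove formality in \cite[Lemma 3.5]{EL}. Our observation is that these data already define the equivalence. The passage to $\TT\cap\coh C$ follows Br\"uning \cite{Br}, and the use of its simple objects follows \cite{El}.

Section \ref{sec reminder} fixes the notation. The functor $\Phi$ is studied in Section \ref{sec functor}. In Section \ref{sec curves} we find the sheaves $E_i$ and deduce the theorem.

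\section{A reminder about generation, quivers and curves}\label{sec reminder}

Categories and functors are $\k$-linear, and subcategories are full and closed under isomorphisms. We write $\Ext^p(X,Y)=\Hom(X,Y[p])$. The smallest triangulated subcategory containing objects $X_1,\ldots,X_n$ is denoted by $[X_1,\ldots,X_n]$. A triangulated subcategory is \emph{thick} if it contains the direct summands of its objects. It is \emph{finitely generated} if it is the smallest thick subcategory containing some finite set of objects.

We need the usual d\'evissage lemma, which goes back to Beilinson \cite{Be}.

\begin{lemma}\label{devissage}
Suppose that a triangulated functor $\Phi$ induces bijections
$$\Ext^p(X_i,X_j)\to\Ext^p(\Phi X_i,\Phi X_j)$$
for all $i,j,p$. Then it restricts to an equivalence $[X_1,\ldots,X_n]\to[\Phi X_1,\ldots,\Phi X_n]$.
\end{lemma}

\begin{proof}
By the five lemma, bijectivity on $\Ext^\bullet(X,Y)$ is preserved under shifts and cones in either variable. So $\Phi$ is fully faithful on $[X_1,\ldots,X_n]$. The essential image of this category is therefore a triangulated subcategory of $[\Phi X_1,\ldots,\Phi X_n]$, and it contains every $\Phi X_i$.
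\end{proof}

Let $Q$ be a finite quiver with vertices $1,\ldots,n$, and let $e_i\in\k Q$ be the trivial paths. We compose paths from left to right. A right $\k Q$-module $M$ is then a family of vector spaces $M_i=Me_i$ with a linear map $M_a\colon M_i\to M_j$ for each arrow $a\colon i\to j$. (The convention of \cite{EL} differs by reversing the arrows.) Let $s_i$ be the one-dimensional module at the vertex $i$ on which all arrows act by zero. The projective resolution
$$0\to\bigoplus_{a\colon i\to l}e_l\k Q\to e_i\k Q\to s_i\to0,$$
where the sum runs over the arrows starting at $i$, gives
\begin{equation}\label{ext simple}
\dim\Ext^p(s_i,s_j)=
\begin{cases}
\delta_{ij}&\text{if }p=0,\\
\#\{\text{arrows }i\to j\}&\text{if }p=1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{defi}[\cite{EL}]
Put $D^b_0(Q)=[s_1,\ldots,s_n]\subset D^b(\Modd\k Q)$. Triangulated categories equivalent to one of this form are called \emph{quiver-like}.
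\end{defi}

The iterated extensions of the $s_i$ are the finite dimensional nilpotent modules, and these form a Serre subcategory. So $D^b_0(Q)$ consists of the bounded complexes with finite dimensional nilpotent cohomology, as in the introduction.

Finally, we use the following standard properties of the curve $C$; see \cite[II.7]{Ha} for injective sheaves and \cite[Chapter 3]{Hu} for derived categories.
\begin{enumerate}
\item The category $D^b(\coh C)$ is identified with the subcategory of complexes with coherent cohomology in $D^b(\qcoh C)$. Its $\Hom$ spaces are finite dimensional.
\item A quasi-coherent sheaf is injective if and only if its stalks are divisible. Hence quotients of injectives are injective, and every quasi-coherent sheaf has a two-term injective resolution. In particular $\Ext^p$ between such sheaves vanishes for $p\ne0,1$, and each $X\in D^b(\coh C)$ is isomorphic to $\bigoplus_pH^p(X)[-p]$.
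\item Each coherent sheaf is the direct sum of a torsion sheaf and a vector bundle. For each closed point $x$ the line bundle $\cO_C(x)$ is ample.
\end{enumerate}

\section{Quiver-like categories generated by sheaves}\label{sec functor}

\begin{prop}\label{functor}
Let $E_1,\ldots,E_n$ be coherent sheaves on $C$ with $\dim\Hom(E_i,E_j)=\delta_{ij}$. Let $Q$ be the quiver with vertices $1,\ldots,n$ and with $\dim\Ext^1(E_i,E_j)$ arrows from $i$ to $j$. Then there is a triangulated equivalence
$$D^b_0(Q)\stackrel{\sim}{\to}[E_1,\ldots,E_n]$$
taking $s_i$ to $E_i$.
\end{prop}

\begin{proof}
Choose injective resolutions $I_i=[I_i^0\xrightarrow{d_i}I_i^1]$ of the $E_i$ in $\qcoh C$. Each element of $\Ext^1(E_i,E_j)$ is represented by a chain map $I_i\to I_j[1]$, and such a chain map is simply a morphism of sheaves $I_i^0\to I_j^1$. Choose morphisms $\phi_a\colon I_i^0\to I_j^1$, indexed by the arrows $a\colon i\to j$, whose classes form a basis of $\Ext^1(E_i,E_j)$.

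For any $\k Q$-module $M$ let $\Phi(M)$ be the complex \eqref{formula}, placed in degrees $0$ and $1$, with tensor products taken over $\k$. It is functorial in $M$, because homomorphisms of modules commute with the maps $M_a$. For a bounded complex of modules, apply $\Phi$ termwise and take the total complex. This operation respects homotopies, shifts and cones. It also preserves acyclicity, since both terms of \eqref{formula} are exact functors of $M$. We obtain a triangulated functor
$$\Phi\colon D^b(\Modd\k Q)\to D^b(\qcoh C),\qquad \Phi(s_i)=I_i\simeq E_i.$$

By Lemma \ref{devissage} it remains to show that the maps
$$\Phi\colon\Ext^p(s_i,s_j)\to\Ext^p(E_i,E_j)$$
are bijective. The two sides have the same finite dimension by \eqref{ext simple}, so it suffices to prove surjectivity. For $p\neq1$ the target is zero or is spanned by the identity, and there is nothing to check.

Let $p=1$ and fix an arrow $a\colon i\to j$, possibly a loop. Let $N$ be the module with basis $u\in N_i$, $v\in N_j$, in which the only nonzero action of an arrow on a basis vector is $ua=v$. It fits into an exact triangle
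\begin{equation}\label{triangle}
s_j\to N\to s_i\xrightarrow{\ \xi\ }s_j[1].
\end{equation}
By definition,
$$\Phi(N)=\Bigl[\ I_j^0\oplus I_i^0
\xrightarrow{\left(\begin{smallmatrix}d_j&\phi_a\\0&d_i\end{smallmatrix}\right)}
I_j^1\oplus I_i^1\ \Bigr].$$
This is the mapping cone of $\phi_a\colon I_i[-1]\to I_j$, so the inclusion of $I_j$ extends to an exact triangle
$$I_j\to\Phi(N)\to I_i\xrightarrow{\ \pm\phi_a\ }I_j[1].$$
The image of \eqref{triangle} under $\Phi$ is an exact triangle with the same first morphism. Hence $\Phi(\xi)$ and $\phi_a$ differ by an automorphism of $I_i\simeq E_i$ in the derived category, that is, by a nonzero scalar. As the classes $\phi_a$ span $\Ext^1(E_i,E_j)$, surjectivity follows.
\end{proof}

\section{Thick subcategories and their simple objects}\label{sec curves}

Let $\TT\subset D^b(\coh C)$ be thick, and put $\cS=\TT\cap\coh C$. Since complexes split, $\TT$ consists of the finite direct sums of shifts of objects of $\cS$. The cone of a morphism $f$ in $\cS$ is $(\ker f)[1]\oplus\coker f$. Therefore $\cS$ is closed under kernels, cokernels and images, so it is an abelian category and its inclusion in $\coh C$ is exact. Below, length and composition factors are always taken in $\cS$.

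The next lemma combines \cite[Lemma 4.1]{EL} with the bounds on length from \cite{El}. The use of $V\otimes V^\vee$ in its proof is adapted from an argument of Pirozhkov in characteristic zero \cite[Section 3]{Pi}.

\begin{lemma}\label{length}
If $\TT\neq D^b(\coh C)$, then all objects of $\cS$ have finite length.
\end{lemma}

\begin{proof}
An additive integer-valued function that is positive on the nonzero objects of $\cS$ bounds the length. If all objects of $\cS$ are torsion, $\dim H^0(C,-)$ is such a function. If no nonzero object of $\cS$ is torsion, the rank is one.

In the remaining case $\cS$ contains a torsion sheaf $T\ne0$ and, being closed under summands, a vector bundle $V\neq0$. Let $x$ be a point in the support of $T$. The skyscraper sheaf $\cO_x$ is both a quotient and a subsheaf of $T$. So it is the image of an endomorphism of $T$, and lies in $\cS$. The sequences
$$0\to V(-(m+1)x)\to V(-mx)\to\cO_x^{\oplus\rk V}\to0$$
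now show that $V(-mx)\in\cS$ for all $m\geq0$.

Let $F$ be any coherent sheaf. For large $m$ the sheaf $V^\vee\otimes F(mx)$ is globally generated, which gives surjections
$$V(-mx)^{\oplus r}\twoheadrightarrow V\otimes V^\vee\otimes F\twoheadrightarrow F$$
for some $r$. Thus $F$ is a quotient of an object of $\cS$. The same applies to the kernel of this quotient map, so $F$ is the cokernel of a morphism in $\cS$. Hence $\cS=\coh C$ and $\TT=D^b(\coh C)$, which was excluded.
\end{proof}

We can now prove the theorem of Elagin and Lunts.

\begin{theo}\label{main}
Let $\TT$ be a finitely generated thick subcategory of $D^b(\coh C)$, different from $0$ and from $D^b(\coh C)$. Then there is a triangulated equivalence $D^b_0(Q)\simeq\TT$ for some finite quiver $Q$.
\end{theo}

\begin{proof}
Take a finite set of generators of $\TT$. Their cohomology sheaves have finite length by Lemma \ref{length}. Let $E_1,\ldots,E_n$ be the composition factors of these sheaves, listed without repetition. Since $\k$ is algebraically closed and the algebras $\End(E_i)$ are finite dimensional, Schur's lemma gives $\dim\Hom(E_i,E_j)=\delta_{ij}$.

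Consider the objects of $\TT$ whose cohomology sheaves have all their composition factors among the $E_i$. By the Jordan--H\"older theorem and the long exact cohomology sequence, they form a thick subcategory. It contains the generators, so it is the whole of $\TT$. Therefore $\TT=[E_1,\ldots,E_n]$, and Proposition \ref{functor} gives the equivalence.
\end{proof}

\begin{remark}
Elagin \cite{El} showed that finite generation may be dropped if $Q$ is allowed to have infinitely many vertices. The argument above gives this too. Take for the $E_i$ representatives of all simple objects of $\cS$; by Lemma \ref{length} they generate $\TT$ as a triangulated category. Work with representations of $Q$, and replace the direct sum in the second term of \eqref{formula} by the product in $\qcoh C$. The differential is defined because there are finitely many arrows between any two vertices. Both terms remain exact in $M$, because a short exact sequence of representations splits at each vertex. The rest of the proof of Proposition \ref{functor} is unchanged.
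\end{remark}

\end{document}
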